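\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{restated}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\REF}{\mathrm{REF}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}

\title{Deterministic Fairness in the $k$-Server Problem on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daneshvaramoli, Karisani, Hajiesmaili, Kamali and Musco asked whether a deterministic online $k$-server algorithm can be $O(k)$-competitive while spreading its cost evenly over the servers. They showed that the Double Coverage Algorithm (DCA) does so on the line, but that on trees it can leave a constant fraction of all the work to one server. We answer their question positively for every tree metric. We give a deterministic $5k$-competitive algorithm under which the distances traveled by any two servers always differ by $O(k\log k\cdot\diam)$, where $\diam$ is the diameter of the tree. For every $\eps>0$, a variant is $(1+\eps)k$-competitive, and no server pays more than $O(1/\eps)$ times the average plus a term independent of the requests. Both algorithms rest on one rule added to DCA: once the tree is rooted, a server may leave a subtree only if it is, up to rounding, the least loaded server there.

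When all servers start at one point, we also keep every server's cost within $O(\log k)$ times the offline optimum, with no additive term. Finally, we show that deterministic fairness, unlike randomized fairness, cannot always be had without loss: for two servers on a cycle, no algorithm is both nearly fair and nearly optimally competitive. We do not settle the $O(k)$ question for general metrics.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the $k$-server problem~\cite{MMS88}, an online algorithm controls $k$ servers in a metric space. It must bring a server to each requested point before it learns the next request, and it pays for the total distance traveled. The best deterministic competitive ratio is now known to be exactly $k$ on every metric with more than $k$ points. The lower bound is from~\cite{MMS88}. It is attained by the Double Coverage Algorithm (DCA) on the line~\cite{CKPV91} and on trees~\cite{CL91}, and by the work function algorithm on all metrics~\cite{KP95,CKZ26}. Trees are the central special case: they include paging, weighted paging, the line and all ultrametrics.

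\smallskip

\noindent\textbf{Fairness for $k$-server.} These results do not say how the cost is divided among the servers. Daneshvaramoli et al.~\cite{DKH25} call an algorithm \emph{$(\alpha,\beta)$-fair} if every server pays at most $\alpha$ times the average cost plus $\beta$. By exchanging servers, they obtain $\alpha=1+\eps$ at a lower-order extra cost, both offline and online against an oblivious adversary. Their main open question is whether a \emph{deterministic} online algorithm can combine ratio $O(k)$ with $\alpha=O(1)$ and with $\beta$ bounded in terms of $k$ and the diameter.

They answer it for the line, uniform metrics, metrics on $k+1$ points, and trees with $k=2$. For general trees their result is negative: a single server of DCA can pay $\Omega(k\cdot\OPT)$. One can always equalize the costs with idle moves, but this raises the ratio to $k^2$, and we know of no better published bound for trees. The obstacle is that the adversary sees which server is overloaded and can place its requests next to that server. Exchanging the server with an arbitrary other one only moves the target.

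Several other lines of work concern the cost of individual servers. In the weighted $k$-server problem~\cite{FR94}, each server has its own price per unit distance. Recent bounds for non-uniform metrics are independent of the weights, but at least exponential in $k$~\cite{Bie26,FZ26}. The randomized Harmonic algorithm gives all servers the same expected cost on each request, and its ratio lies between $k(k+1)/2$ and $2k^4$~\cite{RS94,Hua26}. The time-optimal model~\cite{FKSW25} charges for the longest move made at each request, and min-max paging~\cite{CHKV23} balances cost over pages instead of servers.

\subsection{Our Contributions}

We resolve the question of~\cite{DKH25} on all tree metrics. Table~\ref{tab:results} compares our bounds with the earlier ones.

\begin{table}[t]
\centering
\scalebox{.92}{
\begin{tabular}{|c|c|c|c|}
\hline
Metric & Competitive ratio & Fairness $(\alpha,\beta)$ & Reference\\
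\hline
Uniform & $k$ & $(1,\ \diam)$ & \cite{DKH25}\\
Line & $k$ & $(1,\ O(k\cdot\diam))$ & \cite{DKH25}\\
Tree, $k=2$ & $2$ & $(1.5,\ 1.75\cdot\diam)$ & \cite{DKH25}\\
Any tree & $k^2$ & $(1,\ O(\diam))$ & \cite{DKH25}\\
\hline
Any tree & $5k$ & $(1,\ O(k\log k\cdot\diam))$ & Theorem~\ref{thm:main}\\
Any tree & $(1+\eps)k$ & $(O(1/\eps),\ O(k\log k\cdot\diam/\eps^3))$ & Theorem~\ref{thm:tradeoff}\\
\hline
\end{tabular}}
\caption{Deterministic fair algorithms on tree metrics}
\label{tab:results}
\end{table}

\subsubsection{Fairness on All Trees}

\begin{restated}[Theorem~\ref{thm:main} Restated]
On every tree metric there is a deterministic $5k$-competitive algorithm under which the costs of any two servers always differ by $O(k\log k\cdot\diam)$.
\end{restated}

This gives the smallest possible value $\alpha=1$, with a ratio within a constant factor of the lower bound $k$. It follows that the deterministic competitive ratio for minimizing the \emph{maximum} distance traveled by a server is $\Theta(k)$ on every tree metric with more than $k$ points (Corollary~\ref{cor:egal}).

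\smallskip

\noindent\textbf{Proof overview.} Root the tree and give each server a weight that is a power of two. We run DCA, but allow a server to move up an edge only if it is a lightest server of the subtree below. When this fails, the server first trades places with a lightest one, however far down that one is.

Two facts make this work. First, under this rule the classical potential for DCA extends to weights, if each pair of servers is counted with the \emph{larger} of its two weights. Second, an exchange moves a heavy server down and a light server up, and the same potential then drops by at least a third of the exchange's weighted cost. So the weighted cost is $O(W)\cdot\OPT$ up to an additive term, where $W$ is the total weight and $\OPT$ is the unweighted optimum. The weighted \emph{average} cost of a server is thus $O(\OPT)$, whatever the weights are. Letting each weight grow exponentially with the server's load turns this into a bound on the maximum load. A final step brings the underused servers up to the same load.

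The potential extends the one of~\cite{CKPV91,CL91,CDRS93}. Counting only upward movement in a rooted tree is a standard device, used for DCA in~\cite{BCN21}. Exponential weights come from online load balancing~\cite{AAFPW97}. Exchanging servers and padding their costs both appear in~\cite{DKH25}. The new ingredients are the rule that decides which servers to exchange, and the weighted potential that pays for it.

\subsubsection{Sharper Guarantees}

If a larger constant $\alpha$ is acceptable, the competitive ratio can be brought arbitrarily close to optimal.

\begin{restated}[Theorem~\ref{thm:tradeoff} Restated]
For every $\eps\in(0,1]$ and every tree metric, there is a deterministic $(1+\eps)k$-competitive algorithm that is $(O(1/\eps),\,O(k\log k\cdot\diam/\eps^3))$-fair.
\end{restated}

Here all but at most $\eps k$ servers share the lowest weight, which makes exchanges rare. We can also remove the dependence on the diameter, at the price of a logarithmic factor.

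\begin{restated}[Theorem~\ref{thm:strict} Restated]
If all servers start at one point of a tree, there is a deterministic algorithm under which every server pays $O(\log k)\cdot\OPT(\sigma)$, with no additive term.
\end{restated}

\subsubsection{Limits of Deterministic Fairness}

The randomized transformation of~\cite{DKH25} reaches $\alpha=1+\eps$ while increasing the cost only by a lower-order term. Its authors ask whether deterministic algorithms can do as well on general metrics. They cannot.

\begin{restated}[Theorem~\ref{thm:lower} Restated]
For two servers on a cycle, every deterministic algorithm that is $c$-competitive and $(\alpha,\beta)$-fair has $\alpha c>2.1$.
\end{restated}

The optimal ratio for two servers is $2$, so some loss is unavoidable. The theorem does not rule out ratio $O(k)$ with $\alpha=O(1)$ on general metrics, and we leave that question open.

\subsection{Roadmap}

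Section~\ref{sec:setup} fixes notation. Section~\ref{sec:weighted} analyzes the weighted version of DCA, and Section~\ref{sec:fair} derives the fair algorithm from it. Section~\ref{sec:sharper} gives the two refinements, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:conclusion} lists open problems. Proofs that are only sketched in the body appear in full in Appendix~\ref{app:proofs}.

\section{Problem Setup}
\label{sec:setup}

\noindent\textbf{The $k$-server problem:} There are $k\ge2$ servers and a request sequence $\sigma=(\sigma_1,\dots,\sigma_n)$. The \emph{load} $c_i$ of server $i$ is the distance it has traveled, and $\cost=\sum_i c_i$. We write $\OPT(\sigma)$ for the least total cost of an offline solution. An algorithm is \emph{$c$-competitive} if $\cost\le c\cdot\OPT(\sigma)+C$ for a constant $C$ independent of $\sigma$. As in the model of~\cite{DKH25}, our algorithms choose one server per request and move it directly to the requested point. They may do so even if that point is already covered.

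\begin{definition}[Fairness~\cite{DKH25}]
An algorithm is \emph{$(\alpha,\beta)$-fair} if $c_i\le\alpha\cdot\cost/k+\beta$ for all $i$ on every request sequence. It is \emph{$\beta$-additively fair} if $|c_i-c_j|\le\beta$ for all $i,j$ on every request sequence. The latter implies $(1,\beta)$-fairness.
\end{definition}

\noindent\textbf{Tree metrics:} Let $T$ be a finite tree with positive edge lengths, regarded as a continuous space. A tree metric is a set of points of $T$ that contains the leaves, with distance $d$ measured along $T$. We fix a point of $T$ as the root. The \emph{depth} of a point is its distance from the root, and \emph{upward} means toward the root. For a point $z$, the subtree $T_z$ consists of $z$ and all points below it. Integrals over $T$ are with respect to length.

\smallskip

\noindent\textbf{Reference solutions:} We compare our algorithms with an arbitrary solution for $\sigma$ that may start from \emph{any} configuration. We call it the reference solution. Its cost is $\REF$, and $U$ is the part of this cost spent moving upward. The upward distance exceeds the downward distance by at most the initial total depth of its servers, so
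\begin{equation}
\label{eq:up}
U\le\REF\qquad\text{and}\qquad U\le\tfrac12(\REF+k\cdot\diam).
\end{equation}

\section{Double Coverage with Weighted Servers}
\label{sec:weighted}

Each server $i$ has a real position $s_i$, a \emph{virtual} position $x_i\in T$ that initially equals $s_i$, and a weight $\omega_i>0$. The virtual servers move through $T$, and a real server moves only when its virtual copy serves a request.

Suppose that no virtual server is at the request $r$. A point occupied by a virtual server is \emph{exposed} if its path to $r$ contains no other occupied point. DCA moves one server from each exposed point toward $r$. Algorithm~\ref{alg:dca} does the same, but controls which server moves upward.

\begin{algorithm}[t]
\caption{Double Coverage with Exchanges}
\label{alg:dca}
\KwIn{Request $r$ and weights $\omega_1,\dots,\omega_k$}
\While{no virtual server is at $r$}{
  \ForEach{exposed point $x$}{
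    \eIf{$r\in T_x$}{
      Make any server at $x$ a \emph{descending mover}\;
    }{
      Let $q$ be a lightest server in $T_x$, located at $x$ if possible\;
      \If{$q$ is not at $x$}{
        \emph{Exchange} the virtual positions of $q$ and any server $p$ at $x$\;
      }
      Make $q$ an \emph{ascending mover}\;
    }
  }
  \emph{Step:} advance all movers toward $r$ at unit speed until one reaches a vertex or $r$\;
}
Choose $i$ with $x_i=r$ and move the real server $i$ to $r$\;
\end{algorithm}

In an exchange we have $\omega_p>\omega_q$, and both servers travel the distance between them. Exchanges do not alter the multiset of virtual positions. That multiset therefore evolves exactly as under DCA, and the loop ends after finitely many steps.

Throughout, $H>0$ denotes an upper bound on the total depth of the virtual servers at all times. One may always take $H=k\cdot\diam$.

\subsection{The Potential}

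For $z\in T$, let $S_z$ be the set of virtual servers in $T_z$, and let $a_z$ be the number of reference servers in $T_z$. For a vector $\eta\in\mathbb R_{\ge0}^k$, write $\eta(S)=\sum_{i\in S}\eta_i$ and $|\eta|=\eta([k])$. Define
\[
M=\int_T\big(|S_z|-a_z\big)^+dz,\qquad
G_\eta=\int_T\ \sum_{i,j\in S_z}\max(\eta_i,\eta_j)\,dz,\qquad
\Psi_\eta=2|\eta|M-G_\eta .
\]
The inner sum is over ordered pairs and includes $i=j$. For unit weights, $\Psi_\eta$ is the classical potential for DCA, up to a term that depends only on the reference servers. The total depth of the virtual servers is $\int_T|S_z|\,dz$, so
\begin{equation}
\label{eq:range}
0\le M\le H\qquad\text{and}\qquad 0\le G_\eta\le2|\eta|H .
\end{equation}
For the same reason, increasing one coordinate of $\eta$ by $y$ increases $G_\eta$ by an amount in $[0,2yH]$.

\begin{lemma}
\label{lem:potential}
Let $\eta\ge0$ satisfy $\eta_i\le\eta_j$ whenever $\omega_i\le\omega_j$.
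\begin{enumerate}
\item[(a)] A move of a reference server increases $M$ by at most the distance it travels upward.
\item[(b)] Suppose the reference solution has a server at $r$. In a step of duration $\tau$, the quantity $M$ does not increase, and $\Psi_\eta$ decreases by at least $\tau\sum_{i\text{ mover}}\eta_i$.
\item[(c)] An exchange of $p$ and $q$ over distance $D$ leaves $M$ unchanged and decreases $\Psi_\eta$ by at least $(\eta_p-\eta_q)D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The count $a_z$ drops only when a reference server crosses $z$ upward, and then it drops by one.

(c) The set $S_z$ changes only for $z$ on the path between the two servers, where $q$ is replaced by $p$. Its size stays the same. Since $\eta_p\ge\eta_q$, no term of $\sum_{i,j\in S_z}\max(\eta_i,\eta_j)$ decreases, and the diagonal term of the replaced server grows by $\eta_p-\eta_q$.

(b) Subdivide $T$ at the positions of the reference servers. This splits the step into shorter steps with the same movers, so we may assume that each mover travels within one edge and that no reference server lies inside an edge.

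Index the ascending movers by $b$. For the mover $p_b$, take a point $z_b$ in the interior of the segment it traverses. Let $S^b=S_{z_b}$ at the start of the step, and let $a^b=a_{z_b}$. These do not depend on the choice of $z_b$, and $p_b$ is a lightest member of $S^b$.

There is at most one descending mover, because of two occupied ancestors of $r$ the higher one is not exposed. If there is one, call it $p$, take $z^*$ in the interior of its segment, and let $S=S_{z^*}$ at the start of the step and $a=a_{z^*}$. If there is none, let $z^*$ be the root, $S=[k]$ and $a=k$. We claim that
\begin{equation}
\label{eq:partition}
\text{the sets }S^b\text{ partition }S,\qquad\text{and}\qquad \sum_b a^b\le a-1 .
\end{equation}
Indeed, the subtrees $T_{z_b}$ are pairwise disjoint, since otherwise one mover would lie on another's path to $r$. They lie in $T_{z^*}$, since a path to $r$ from outside $T_{z^*}$ passes through the position of $p$. They do not contain $r$, whereas $T_{z^*}$ does, and $r$ holds a reference server. This gives the inequality. Finally, take any server of $S$. The last occupied point on its path to $r$ is exposed and is not an ancestor of $r$. It is therefore the position of some $p_b$, and the server belongs to $S^b$. This proves~\eqref{eq:partition}.

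During the step, $S_z$ changes from $S^b$ to $S^b\setminus\{p_b\}$ along the segment of $p_b$, and from $S$ to $S\cup\{p\}$ along the segment of $p$. No other set $S_z$ changes. Since $p_b$ minimizes $\eta$ over $S^b$, removing it lowers the integrand of $G_\eta$ by
\[
\eta_{p_b}+2\sum_{j\in S^b\setminus\{p_b\}}\eta_j\;=\;2\eta(S^b)-\eta_{p_b}.
\]
By~\eqref{eq:partition}, the ascending movers together lower $G_\eta$ by $\tau\big(2\eta(S)-\sum_b\eta_{p_b}\big)$. Each $b$ with $|S^b|>a^b$ also lowers $M$ by $\tau$. By~\eqref{eq:partition} again, such a $b$ exists whenever $|S|\ge a$.

\emph{Case 1: there is no descending mover.} Then $|S|=a=k$, so $M$ drops by at least $\tau$, and
\[
\Delta\Psi_\eta\le-2|\eta|\tau+\tau\Big(2|\eta|-\sum_b\eta_{p_b}\Big)=-\tau\sum_b\eta_{p_b}.
\]

\emph{Case 2: there is a descending mover $p$.} It raises $M$ by $\tau$ if $|S|\ge a$, and otherwise not at all. In the first situation an ascending mover cancels the increase, so $M$ does not grow. Adding $p$ to $S$ raises the integrand of $G_\eta$ by $\eta_p+2\sum_{j\in S}\max(\eta_p,\eta_j)\ge\eta_p+2\eta(S)$. Hence
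\[
\Delta\Psi_\eta\le\tau\Big(2\eta(S)-\sum_b\eta_{p_b}\Big)-\tau\big(\eta_p+2\eta(S)\big)=-\tau\Big(\eta_p+\sum_b\eta_{p_b}\Big).\qedhere
\]
\end{proof}

\subsection{Changing Weights}

We now bound the real cost when the weights vary over time. Let $i_t$ be the real server that serves $\sigma_t$, let $\ell_t$ be the distance it moves, and let $\omega^t$ be the weights used for $\sigma_t$. A real position is always a former virtual position, so it has depth at most $H$. Consequently $\ell_t\le2H$, and $d(s_i,x_i)\le2H$ at all times.

\begin{lemma}
\label{lem:weights}
Suppose that the weights are powers of two, change only between requests, and never decrease. Then
\[
\sum_{t=1}^n\frac{\omega^t_{i_t}\,\ell_t}{|\omega^t|}\;\le\;6U+12H+14H\ln\frac{|\omega^n|}{|\omega^1|}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_i\omega_i\,d(s_i,x_i)$ and $\Theta=\Gamma+3\Psi_\omega$. By~\eqref{eq:range}, $\Theta/|\omega|\ge-6H$ always. Initially $\Gamma=0$, so $\Theta/|\omega|\le6H$ at the start.

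Consider request $t$, during which the weights are fixed. Let the reference solution move first, traveling $u_t$ upward. In an exchange $\omega_p\ge2\omega_q$, so its weighted cost satisfies
\[
(\omega_p+\omega_q)D\le3(\omega_p-\omega_q)D .
\]
By Lemma~\ref{lem:potential} with $\eta=\omega$, the weighted distance $V$ traveled by the virtual servers satisfies $V+3\Delta\Psi_\omega\le6|\omega|u_t$. The virtual moves raise $\Gamma$ by at most $V$, and the real move lowers it by $\omega_{i_t}\ell_t$. Therefore
\[
\frac{\omega_{i_t}\ell_t}{|\omega|}+\frac{\Delta\Theta}{|\omega|}\le6u_t .
\]

Between requests, suppose the total weight grows from $W$ to $W'$. Then $\Gamma$ grows by at most $2H(W'-W)$, the term $6|\omega|M$ grows by at most $6H(W'-W)$, and $G_\omega$ does not decrease. So the new value $\Theta'$ is at most $\Theta+8H(W'-W)$, and
\[
\frac{\Theta'}{W'}-\frac{\Theta}{W}\le\Big(8H-\frac{\Theta}{W}\Big)\frac{W'-W}{W'}\le14H\ln\frac{W'}{W}.
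\]
Summing these inequalities over the whole sequence proves the lemma.
\end{proof}

\begin{remark}[Weighted $k$-server]
Take fixed weights and round them up to powers of two. Lemma~\ref{lem:weights} and~\eqref{eq:up} then give $\sum_i\omega_ic_i\le6|\omega|\cdot\OPT(\sigma)+O(|\omega|k\cdot\diam)$, where $\OPT$ is unweighted. Hence weighted $k$-server on trees has competitive ratio at most $6\sum_i\omega_i/\min_i\omega_i$. Ignoring the weights gives only $k\max_i\omega_i/\min_i\omega_i$.
\end{remark}

\section{A Fair Deterministic Algorithm for Trees}
\label{sec:fair}

Algorithm~\ref{alg:load} doubles a server's weight each time its load grows by $B$. It has two modes. The \emph{plain} mode suffices for Theorem~\ref{thm:main}. The \emph{$\eps$-floored} mode, for $\eps\in(0,1]$, raises small weights to a common value $\theta$ and is used in Section~\ref{sec:sharper}.

\begin{algorithm}[t]
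\caption{Weights Driven by Loads}
\label{alg:load}
\KwIn{Depth bound $H$, and a mode: plain or $\eps$-floored}
$\kappa\gets1$ in the plain mode, and $\kappa\gets3/\eps$ in the floored mode\;
$B\gets250\,\kappa H$\;
\ForEach{request $\sigma_t$}{
  $m_i\gets\lfloor c_i/B\rfloor$ for all $i$, and $R\gets\sum_i2^{m_i}$ \tcp*{$c_i$ is the real load}
  $\theta\gets1$ in the plain mode; otherwise $\theta\gets$ the least power of two $\ge R/(\eps k)$\;
  Serve $\sigma_t$ by Algorithm~\ref{alg:dca} with weights $\omega_i=\max(2^{m_i},\theta)$\;
}
\end{algorithm}

\subsection{Bounding Every Load}

Let $F$ be the function that equals $2^m$ at $mB$ for each integer $m\ge0$ and is linear in between. Its slope on $[mB,(m+1)B]$ is $2^m/B$, and $F(c)\ge2^{c/B}$ by convexity. Put $Z=\sum_iF(c_i)$. Then $Z\ge R$ at all times, and $Z=k$ initially. Let $\Lambda=\ln(Z/k)$, evaluated after the last request.

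\begin{lemma}
\label{lem:load}
In either mode of Algorithm~\ref{alg:load}, if $H$ bounds the total depth of the virtual servers, then $233H\Lambda\le6U+28H$, and every server satisfies
\[
c_i\le\kappa\,\big(9.3\,U+44H+250H\log_2k\big).
\]
\end{lemma}

\begin{proof}
The weights are powers of two and never decrease. In the plain mode $|\omega|=R$. In the floored mode
\[
R/\eps\le k\theta\le|\omega|\le R+k\theta\le3R/\eps .
\]
So in both modes $|\omega|\le\kappa R$ and $|\omega^n|/|\omega^1|\le3e^\Lambda$. Let $R_t$ and $m^t_i$ be the values used for request $t$. Since $\omega^t_i\ge2^{m^t_i}$ and $12+14\ln3<28$, Lemma~\ref{lem:weights} gives
\begin{equation}
\label{eq:avg}
\sum_t\frac{2^{m^t_{i_t}}\ell_t}{R_t}\le\kappa\,\big(6U+28H+14H\Lambda\big).
\end{equation}

Now consider the growth of $Z$ at request $t$, and write $m=m^t_{i_t}$. Since $\ell_t\le2H\le B$, the index $m_{i_t}$ increases by at most one. Thus $\Delta R=R_{t+1}-R_t$ is either $0$ or $2^m$, and the slope of $F$ during the move is at most $(2^m+\Delta R)/B$. Using $Z\ge R_t$, and $y\le\log_2(1+y)$ for $y=\Delta R/R_t\in[0,1]$, we get
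\[
B\cdot\Delta\ln Z\le\frac{(2^m+\Delta R)\,\ell_t}{R_t}\le\frac{2^m\ell_t}{R_t}+2H\log_2\frac{R_{t+1}}{R_t}.
\]
The last terms sum to at most $2H\Lambda/\ln2\le3H\Lambda$. Together with~\eqref{eq:avg}, this yields
\[
250\,\kappa H\Lambda=B\Lambda\le\kappa\,(6U+28H+17H\Lambda),
\]
which is the first claim. For the second, $2^{c_i/B}\le Z=ke^\Lambda$ gives $c_i\le B\Lambda/\ln2+B\log_2k$. Substitute the first claim and use $250/(233\ln2)<1.55$.
\end{proof}

\subsection{From Bounded Loads to Fairness}

Lemma~\ref{lem:load} compares each load with the optimum, while fairness compares it with the algorithm's own cost. The next lemma closes this gap. It holds on every bounded metric.

\begin{lemma}
\label{lem:epochs}
Let $\rho\ge\gamma>0$, $b\ge\diam$ and $\delta\in(0,1]$. Let $A$ be a deterministic algorithm that moves one server per request. Suppose that, from every initial configuration and for every reference solution,
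\[
\max_ic_i\le\rho\cdot\REF+b\qquad\text{and}\qquad\cost\le\gamma k\cdot\REF+kb .
\]
Put $L=2b+2\rho b/(\gamma\delta)$. Then there is a deterministic algorithm, also moving one server per request, that is $(1+\delta)\gamma k$-competitive and $(\rho/\gamma,\,L+\diam)$-fair. If $\rho=\gamma$, it is $(L+k\cdot\diam)$-additively fair.
\end{lemma}

\begin{proof}[Proof Sketch]
In epoch $e$, run a fresh copy of $A$ until some load reaches $eL$. Then let the least loaded server serve each request until the total cost reaches $(\gamma/\rho)keL$. The first stage forces the optimum to pay about $L/\rho$, which covers the second stage. See Appendix~\ref{app:epochs}.
\end{proof}

\begin{theorem}
\label{thm:main}
On every tree metric there is a deterministic online algorithm that is $5k$-competitive and $\beta$-additively fair, and hence $(1,\beta)$-fair, for $\beta=O(k\log k\cdot\diam)$.
\end{theorem}

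\begin{proof}
Run Algorithm~\ref{alg:load} in the plain mode with $H=k\cdot\diam$. By Lemma~\ref{lem:load} and~\eqref{eq:up}, every load is at most $4.65\cdot\REF+b$, where $b=(49+250\log_2k)H$. Apply Lemma~\ref{lem:epochs} with $\rho=\gamma=4.65$ and $\delta=1/20$. The ratio is $1.05\cdot4.65\,k<5k$, and $L=42b$.
\end{proof}

In the \emph{egalitarian} model, a solution is charged $\max_ic_i$. Let $\OPT_e$ denote the offline optimum for this objective.

\begin{corollary}
\label{cor:egal}
On every tree metric with more than $k$ points, the optimal deterministic competitive ratio in the egalitarian model lies between $k$ and $5k$.
\end{corollary}

\begin{proof}
Under Theorem~\ref{thm:main}, every load is at most $5\cdot\OPT$ plus a constant, and $\OPT\le k\cdot\OPT_e$. For the lower bound, we use that $\OPT_e\le(1+\eps)\OPT/k+O(\diam\cdot\log k/\eps)$ for every $\eps\in(0,1]$~\cite[Theorem~1]{DKH25}. An algorithm with egalitarian ratio $c$ is therefore $(1+\eps)c$-competitive for total cost. No deterministic algorithm has ratio below $k$ for total cost~\cite{MMS88}, so $c\ge k$.
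\end{proof}

\section{Sharper Guarantees}
\label{sec:sharper}

\subsection{A Near-Optimal Competitive Ratio}

\begin{theorem}
\label{thm:tradeoff}
For every $\eps\in(0,1]$ and every tree metric, there is a deterministic online algorithm that is $(1+\eps)k$-competitive and $(\alpha,\beta)$-fair for $\alpha=O(1/\eps)$ and $\beta=O(k\log k\cdot\diam/\eps^3)$.
\end{theorem}

\begin{proof}[Proof Sketch]
Use the floored mode. Lemma~\ref{lem:load} bounds each load by $O(\OPT/\eps)$ plus a constant. The steps are those of DCA and cost $k\cdot\OPT$ plus a constant. To bound the exchanges, apply Lemma~\ref{lem:potential} with $\eta_i=\omega_i/\theta-1$. These coefficients sum to at most $\eps k$, yet every exchange has $\eta_p-\eta_q\ge1$. So the exchanges add only $O(\eps k)\cdot\OPT$. See Appendix~\ref{app:tradeoff}.
\end{proof}

\subsection{Removing the Diameter}

\begin{theorem}
\label{thm:strict}
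Suppose that all servers start at the same point of a tree. There is a deterministic online algorithm such that $c_i\le O(\log k)\cdot\OPT(\sigma)$ for all $i$ and $\sigma$. In particular, it is $O(k\log k)$-competitive in the egalitarian model, with no additive term.
\end{theorem}

\begin{proof}[Proof Sketch]
Root the tree at the starting point. The total depth of the virtual servers then never exceeds $\OPT(\sigma)$, so $H$ can be any upper bound on $\OPT(\sigma)$. We find such a bound by doubling. See Appendix~\ref{app:strict}.
\end{proof}

\section{Deterministic Fairness Is Not Always Free}
\label{sec:lower}

The following bound applies to all deterministic algorithms, including those that move several servers per request.

\begin{theorem}
\label{thm:lower}
Let $k=2$, and let the metric be the $202$ vertices of a cycle with unit edges. For every deterministic online algorithm and every constant $C$, there is a sequence $\sigma$ on which some server pays more than $1.05\cdot\OPT(\sigma)+C$. Consequently, an algorithm that is $c$-competitive and $(\alpha,\beta)$-fair has $\alpha c>2.1$.
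\end{theorem}

\begin{proof}
We bound the \emph{score} $3c_1+c_2$, which is at most $4\max(c_1,c_2)$. To \emph{settle on} two vertices means to request them alternately until the algorithm occupies both. If this never happens, the algorithm's cost is unbounded while the optimum is bounded, and we are done. So assume that settling always ends.

First settle on two vertices at distance $100$, which costs the offline solution at most $202$. Each round starts with both the algorithm and the offline solution on two vertices at distance $100$. Let $p$ be the vertex of server~1, let $q$ be the other vertex, and let $p'$ be the neighbor of $p$ at distance $101$ from $q$. Request $p',p,p',p,\dots$ until server~2 covers one of these requests or $150$ requests have been made.

\emph{Case 1: server~2 covers request number $x\le150$.} Server~1 served the first $x-1$ requests, and server~2 has traveled at least $100$. Now settle on $p$ and $q$. Some server must travel from $\{p,p'\}$ to $q$, so the score of the round is at least $3(x-1)+200$. The offline solution keeps a server at $q$ and pays at most $x+1$. The score is at least $(3+194/151)(x+1)>4.23\,(x+1)$.

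\emph{Case 2: server~2 covers none of the $150$ requests.} Settle on $p$ and $p'$. Server~1 has paid at least $150$ and server~2 at least $100$. The offline solution moves from $q$ to $p'$ at the start of the round and pays $101$. Then repeat the following $99$ times: take the vertex that server~1 occupies, replace it by its neighbor farther from the other occupied vertex, and settle on the new pair. Each repetition costs the offline solution $1$. It costs server~1 at least $1$, because its old vertex is not in the new pair. The two vertices end at distance $100$. The score of the round is at least $450+100+297=847$, and the offline cost is at most $200$.

Charge a round $x+1$ in Case~1 and $200$ in Case~2, and let $Q$ be the total charge. Then $\OPT(\sigma)\le Q+202$ and $\max(c_1,c_2)\ge4.23\,Q/4$. Since $Q$ grows without bound and $4.23/4>1.05$, the first claim follows. For the second, a $c$-competitive $(\alpha,\beta)$-fair algorithm has every load at most $(\alpha c/2)\cdot\OPT(\sigma)$ plus a constant.
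\end{proof}

\section{Conclusion}
\label{sec:conclusion}

On trees, a deterministic algorithm can keep all loads equal up to an additive term while remaining $O(k)$-competitive. It can also come within a factor $1+\eps$ of the optimal ratio while remaining fair up to a constant factor. The unfairness of DCA found in~\cite{DKH25} thus comes from its choice of which server follows which trajectory, and it can be repaired online.

The question of~\cite{DKH25} remains open for general metrics. Our argument needs both the exact potential of DCA and a root that orients every edge, and we have no substitute for either once the metric has cycles. Two questions also remain on trees. We do not know whether $\alpha=1+\eps$ and ratio $(1+\eps)k$ can be achieved together, since the metric in Theorem~\ref{thm:lower} is not a tree. We also do not know whether ratio $O(k)$ is compatible with $\beta=O(\diam)$, which is the subject of Conjecture~1 in~\cite{DKH25}.

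\appendix

\section{Omitted Proofs}
\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:epochs}}
\label{app:epochs}

\begin{proof}
The algorithm works in epochs $e=1,2,\dots$, and each epoch has two stages. Loads below are measured from the beginning of the input.
\begin{itemize}
\item \emph{Work stage.} Run a fresh copy of $A$ from the current positions until some load is at least $eL$.
\item \emph{Catch-up stage.} While $\cost<(\gamma/\rho)keL$, serve the next request with a least loaded server.
\end{itemize}

\noindent\textbf{Fairness.} Every server that moves in epoch $e$ has load below $eL$ before its move. In the work stage this follows from the stopping rule and induction on $e$, since $L>\diam$. In the catch-up stage it holds because the least load is at most $\cost/k<eL$. So all loads are at most $eL+\diam$ throughout epoch $e$. Also, $\cost\ge(\gamma/\rho)k(e-1)L$ from the start of the epoch onward. Therefore
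\[
c_i\le\frac{\rho}{\gamma}\cdot\frac{\cost}{k}+L+\diam .
\]
Suppose $\rho=\gamma$. At the start of epoch $e$, the loads sum to at least $k(e-1)L$ and each is at most $(e-1)L+\diam$. So each is at least $(e-1)L-(k-1)\diam$. During the epoch, any two loads thus differ by at most $L+k\cdot\diam$.

\smallskip

\noindent\textbf{Competitiveness.} Fix an optimal solution, and let $O_e$ be its cost during the work stage of epoch $e$. That part of the solution is a reference solution for the copy of $A$. In a completed work stage some server pays at least $L-\diam\ge L-b$, so
\[
O_e\ge\frac{L-2b}{\rho}=\frac{2b}{\gamma\delta}.
\]
This gives $b\le\delta\gamma O_e$. Since $\rho\ge\gamma$, we have $2b\le\delta(L-2b)$, and so also $L\le(1+\delta)\rho O_e$.

We show by induction on $e$ that, from the end of the work stage of epoch $e$ until the end of that epoch,
\[
\cost\le(1+\delta)\gamma k\sum_{j\le e}O_j+\diam .
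\]
The work stage adds at most $\gamma kO_e+kb\le(1+\delta)\gamma kO_e$, which preserves the bound. After any catch-up move, $\cost\le(\gamma/\rho)keL+\diam$. This also satisfies the bound, because $L\le(1+\delta)\rho O_j$ for each $j\le e$. Finally, an unfinished last work stage $e'$ adds at most $\gamma kO_{e'}+kb$. Hence $\cost\le(1+\delta)\gamma k\cdot\OPT(\sigma)+kb+\diam$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tradeoff}}
\label{app:tradeoff}

\begin{proof}
Run Algorithm~\ref{alg:load} in the $\eps$-floored mode with $H=k\cdot\diam$. By Lemma~\ref{lem:load} and~\eqref{eq:up},
\begin{equation}
\label{eq:floorload}
\max_ic_i\le\frac{14}{\eps}\cdot\REF+O\Big(\frac{H\log k}{\eps}\Big).
\end{equation}
By the triangle inequality, the real cost is at most the distance traveled by the virtual servers. That distance is $P+2E$, where $P$ is the total distance traveled in steps and $E$ is the sum of the lengths of the exchanges.

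\smallskip

\noindent\textbf{Steps.} Apply Lemma~\ref{lem:potential} with the all-ones vector $\eta$. By~\eqref{eq:range}, $|\Psi_\eta|\le2kH$, so $P\le2kU+4kH$.

\smallskip

\noindent\textbf{Exchanges.} Now take
\[
\eta_i=\frac{\omega_i}{\theta}-1=\Big(\frac{2^{m_i}}{\theta}-1\Big)^+.
\]
This vector satisfies the hypothesis of Lemma~\ref{lem:potential}, and $|\eta|\le R/\theta\le\eps k$. In an exchange, $\omega_p\ge2\omega_q\ge2\theta$, so $\eta_p-\eta_q\ge1$. Thus an exchange of length $D$ lowers $\Psi_\eta$ by at least $D$. Steps do not raise $\Psi_\eta$, and reference moves raise it by at most $2\eps kU$ in total.

It remains to account for the changes of $\eta$ between requests. By~\eqref{eq:range} and the remark following it, changing one coordinate by $y$ in either direction raises $\Psi_\eta$ by at most $2yH$. Since $\theta$ never decreases, the only coordinate that can increase is that of the server that has just moved. If $R$ and $\theta$ change to $R'$ and $\theta'$, it increases by at most
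\[
\frac{R'-R}{\theta'}\le\eps k\,\frac{R'-R}{R'}\le\eps k\ln\frac{R'}{R}.
\]
All increases therefore sum to at most $\eps k\Lambda$. The vector $\eta$ starts at zero and stays nonnegative, so the decreases also sum to at most $\eps k\Lambda$. Altogether, changes of $\eta$ raise $\Psi_\eta$ by at most $4\eps kH\Lambda$. Initially $\Psi_\eta=0$, and at the end $\Psi_\eta\ge-2\eps kH$. Using the bound on $H\Lambda$ from Lemma~\ref{lem:load},
\[
E\le2\eps kU+2\eps kH+4\eps kH\Lambda\le3\eps k(U+H).
\]

\noindent\textbf{Total cost.} Combining the two bounds with~\eqref{eq:up},
\[
\cost\le2kU(1+3\eps)+10kH\le(1+3\eps)k\cdot\REF+14kH .
\]
Together with~\eqref{eq:floorload}, this is the hypothesis of Lemma~\ref{lem:epochs} for $\rho=14/\eps$, $\gamma=1+3\eps$ and some $b=O(H\log k/\eps)$. Take $\delta=\eps$. The resulting algorithm has ratio at most $(1+7\eps)k$, with $\alpha\le14/\eps$ and $\beta=O(k\log k\cdot\diam/\eps^3)$. Replacing $\eps$ by $\eps/7$ completes the proof.
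\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}}
\label{app:strict}

\begin{proof}
Root the tree at the common starting point. First suppose that we know a number $H\ge\OPT(\sigma)$ with $H>0$. Run Algorithm~\ref{alg:load} in the plain mode, and take an optimal solution as the reference.

Initially $M=0$. By Lemma~\ref{lem:potential}, $M$ is at all times at most the upward distance that the reference servers have traveled so far. Their total depth $\int_Ta_z\,dz$ equals their downward distance minus their upward distance. Hence the total depth of the virtual servers satisfies
\[
\int_T|S_z|\,dz\le M+\int_Ta_z\,dz\le\OPT(\sigma)\le H .
\]
Lemma~\ref{lem:load} therefore applies with $U\le H$, and it bounds every load by $(54+250\log_2k)H$.

We now remove the assumption that $H$ is known. While the optimum is zero, all requests are at the root and cost nothing. Afterwards, let $H_t$ be the least power of two that is at least $\OPT(\sigma_1,\dots,\sigma_t)$, allowing negative exponents. Simulate Algorithm~\ref{alg:load} with parameter $H_t$ from the start on $\sigma_1,\dots,\sigma_t$, breaking ties by a fixed rule. Serve $\sigma_t$ with the server that the simulation uses for it.

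Consider a maximal time interval on which $H_t$ has a fixed value $H$. All simulations in this interval are prefixes of a single run, whose input has optimum at most $H$. Every request so far has depth at most $H$, so a server's first move in the interval costs at most $2H$. Its later moves in the interval are the same as in the simulated run. It thus pays at most $(56+250\log_2k)H$ in the interval. The distinct values of $H$ sum to less than $4\cdot\OPT(\sigma)$, which proves the bound on the loads. The egalitarian bound follows from $\OPT\le k\cdot\OPT_e$.
\end{proof}

\end{document}
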